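\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\op}[1]{\textup{\texttt{#1}}}

\title{Working-Set Heaps on Pointer Machines without Union-Find}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The age $\Gamma(x)$ of a heap element $x$ counts the pushes from that of $x$
onwards, and a working-set heap pops $x$ in $O(1+\log\Gamma(x))$ time.
Van der Hoog, Iacono, Rotenberg, and Rutschmann (ESA 2026) achieved this bound in
the worst case on a pointer machine, with \op{Push} in amortized constant time
and \op{DecreaseKey} in amortized inverse-Ackermann time. Their proof combines
meldable heaps, union-find, and an index structure. Each of the last two needs
its own inverse-Ackermann analysis.

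We give a simpler proof of the same theorem. Our heap is a single tournament tree
with an ordinary heap in each node. It uses neither melding nor union-find, and
Ackermann's function enters once, through a short recursion that fixes the shape
of the tree. The proof also gives a variant in which \op{DecreaseKey} takes
$O(\alpha(\Gamma(x)))$ time in the worst case.
\end{abstract}

\section{Introduction}

A heap maintains a changing set of values and gives access to the smallest one.
Fibonacci heaps~\cite{FT} need amortized $O(\log n)$ time to remove the minimum
of $n$ values (\op{Pop}), and amortized constant time to add a value (\op{Push})
or to lower one (\op{DecreaseKey}). Strict Fibonacci heaps~\cite{BLT} meet these
bounds in the worst case, on a pointer machine.

\paragraph{Adaptive bounds.}
A working-set heap makes \op{Pop} cheaper when the minimum was pushed recently.
Early results of this kind, by Iacono~\cite{Iac00} and Elmasry~\cite{Elm}, do not
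offer a fast \op{DecreaseKey}. Haeupler, Hlad\'ik, Rozho\v{n}, Tarjan, and
T\v{e}tek~\cite{HHRTT} added \op{DecreaseKey} in amortized constant time and
deduced that Dijkstra's algorithm is universally optimal for ordering vertices by
distance. A simpler treatment is due to van der Hoog, Rotenberg, and
Rutschmann~\cite{HRR}. Both heaps use the word RAM.

\paragraph{Pointer machines.}
Van der Hoog, Iacono, Rotenberg, and Rutschmann~\cite{HIRR} showed that a pointer
machine suffices if \op{DecreaseKey} may take amortized $O(\alpha(n))$ time
(Theorem~\ref{thm:main} below). Theirs is the only earlier proof we know of.
They group the elements by age into buckets, which are melded as they grow older.
A union-find structure~\cite{Tar75} locates the bucket of an element. A separate
index, built on a tree of inverse-Ackermann depth, locates the bucket of the
minimum.

More recently, Haeupler, Hlad\'ik, Rozho\v{n}, and Tarjan~\cite{HHRT} combined
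amortized constant-time \op{DecreaseKey} with the stronger \emph{stack-like}
bound for \op{Pop}. Their result is incomparable with Theorem~\ref{thm:main}:
its bound for \op{Pop} is amortized, and its bound for \op{Push} grows, very
slowly, with $n$.

\paragraph{Our results.}
We prove Theorem~\ref{thm:main} in full with one tournament tree. The key
observation is that a tree which is good for indexing the buckets is also good
for organizing the \emph{inside} of each bucket. The same degree bound that makes
the index cheap to update makes the buckets cheap to build. This has three
consequences.
\begin{itemize}
\item Every node can afford an explicit parent pointer. Melding, union-find, and
the analysis of path compression all disappear.
\item The index needs no operations of its own. \op{DecreaseKey} walks up one
path of the tournament, and \op{Pop} walks down one path and back.
\item Apart from a final global rebuilding step, the amortized analysis is a
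single convergent sum. Without that step, \op{DecreaseKey} takes worst-case
$O(\alpha(\Gamma(x)))$ time, a bound that is amortized in~\cite{HIRR}.
\end{itemize}
The only data structure we import is the strict Fibonacci heap, which is also
used in~\cite{HIRR}.

\paragraph{Earlier ideas that we use.}
Grouping by age follows~\cite{Iac01,HHRTT}. The counter with one or two groups of
each size is a form of the Bentley--Saxe method~\cite{BS}, as
in~\cite{HRR,HIRR}. Our hubs play the role of the index of~\cite{HIRR}, and the
use of global rebuilding also comes from there. Lemma~\ref{lem:levels} is a
variant of their tree lemma. We prove it from scratch, without their up-arrow
intervals, degree reduction, or simulated multiplication. Nesting blocks to reach
an inverse-Ackermann bound is classical for range queries~\cite{Yao,AS} and
split-findmin~\cite{Gab}, and nested groups represented by their minima also
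appear in~\cite{HHRT}. Our contribution is to let one tree, numbered in preorder,
govern both the nesting and the index.

\section{Preliminaries}

\paragraph{Pointer machines.}
We use the model of~\cite{HIRR}. Memory consists of nodes with $O(1)$ bits and
$O(1)$ pointers each, and pointers can be followed, assigned, and tested for
equality. Input values can only be copied and compared. There are no arrays and
no unit-cost arithmetic, so we store integers in unary, as linked lists.
Logarithms are binary.

\paragraph{Heaps.}
\op{MakeHeap} creates an empty heap and \op{Push} adds a new element. \op{Peek}
reports the minimum value, and \op{Pop} removes and returns an element of that
value. \op{DecreaseKey} receives pointers to the heap and to one of its elements,
and replaces the value of that element by a smaller one.

\begin{fact}[Strict Fibonacci heaps~\cite{BLT}]\label{fact:fib}
There is a pointer machine heap in which \op{MakeHeap}, \op{Push}, \op{Peek}, and
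\op{DecreaseKey} take worst-case $O(1)$ time, and \op{Pop} takes worst-case
$O(1+\log s)$ time when the heap has $s$ elements.
\end{fact}

\paragraph{Ackermann's function.}
Following~\cite[Section~21.4]{CLRS}, for integers $y\ge1$ let
\[
A_0(y)=y+1,\qquad A_k(y)=A_{k-1}^{(y+1)}(y)\quad(k\ge1),
\]
where the superscript denotes iteration. The value $A_k(y)$ is strictly
increasing in $k$ and in $y$. Put $\alpha(n)=\min\{k\ge1: A_k(1)\ge n\}$.
For $k\ge1$ we have $A_{k+1}(1)=A_k(A_k(1))\ge A_1(A_k(1))>2A_k(1)$. Hence
$\alpha(2n)\le\alpha(n)+1$, and in particular $\alpha(n)=O(\log(n+2))$.

\paragraph{Working-set heaps.}
The \emph{age} $\Gamma(x)$ is the number of elements pushed no earlier than $x$,
whether or not they have since been popped. We prove the main theorem
of~\cite{HIRR}:

\begin{theorem}\label{thm:main}
There is a pointer machine heap with the following running times, where $n$ is
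the current number of elements:
\begin{itemize}
\item worst-case $O(1)$ for \op{MakeHeap} and \op{Peek},
\item amortized $O(1)$ for \op{Push},
\item amortized $O(\alpha(n))$ for \op{DecreaseKey},
\item worst-case $O(1+\log\Gamma(x))$ for a \op{Pop} that returns $x$.
\end{itemize}
The worst-case operations build no potential: the amortized bounds of \op{Push}
and \op{DecreaseKey} cover the total time of these two operations, however the
others are interleaved with them.
\end{theorem}

The application to Dijkstra's algorithm in~\cite{HIRR} depends only on these
bounds, so it holds for our heap as well.

\section{A working-set tournament}

A \emph{tournament} is a rooted tree with one leaf for each pushed element.
Popped elements keep their leaves, which are marked as popped. A node is
\emph{live} if its subtree has an unmarked leaf, and its \emph{key} is then the
least value of such a leaf. Each internal node $u$ stores a list of its
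$\deg(u)$ children and a strict Fibonacci heap $F_u$. This heap has one entry for
each live child, holding the key of that child. Every non-root node points to its
parent. A child and its entry point to each other, as do an element and its leaf.

The \emph{weight} of a leaf $x$ is $w(x)=\sum_u(1+\log\deg(u))$, summed over the
proper ancestors $u$ of $x$.

\begin{lemma}\label{lem:tournament}
Joining $s\ge1$ tournaments under a new root takes $O(s)$ time. In a tournament
whose root is internal, \op{Peek} takes $O(1)$ time, \op{DecreaseKey} on $x$
takes time proportional to the depth of $x$, and a \op{Pop} that returns $x$
takes $O(w(x))$ time. All bounds are worst-case, and the last three operations do
not change the shape of the tree.
\end{lemma}

\begin{proof}
An internal node $u$ is live exactly when $F_u$ is nonempty, and its key is
$\op{Peek}(F_u)$. To join tournaments, push the live ones among their roots into
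a new heap and set the pointers. For \op{Peek}, return the key of the root.

To decrease the value of $x$ to $v$, change it and walk from $x$ to the root.
At each step from a child $c$ to its parent $u$, decrease the entry of $c$ in
$F_u$ to $v$ if it is larger than $v$.

For \op{Pop}, start at the root. At each internal node $u$, pop $F_u$ and move to
the child whose entry was removed. This child has the same key as $u$, so we
reach a leaf $x$ of minimum value. Mark $x$ and walk back up. At each step from
$c$ to $u$, if $c$ is still live, push it into $F_u$ with its new key.

The running times follow from Fact~\ref{fact:fib}.
\end{proof}

What remains is a problem about shapes, in which values play no part. We must add
leaves to a tree in amortized constant time, so that each leaf $x$ always has
depth $O(\alpha(\Gamma(x)))$ and weight $O(1+\log\Gamma(x))$.

We will group the leaves into blocks of size $2^j$ and combine blocks of equal
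size, as in a binary counter. Placing two blocks under a new root is cheap but
makes the tree deep. Placing all their leaves under a new root keeps it shallow
but is expensive. We interpolate: the children of a block of size $2^j$ are
blocks of size $2^{p(j)}$, for a suitable $p(j)<j$.

\subsection{The pointer machine implementation}\label{sec:impl}

The function $p$ comes from the following lemma, which we prove in
Section~\ref{sec:levels}.

\begin{lemma}[Level tree]\label{lem:levels}
There is a tree on $\{0,1,2,\dots\}$ with root $0$, parent function $p$, and
depth function $d$, such that:
\begin{enumerate}
\item[\textup{(P1)}] for $j\ge1$, the parent $p(j)$ is smaller than $j$, and it
is $j-1$ or an ancestor of $j-1$;
\item[\textup{(P2)}] each $j$ has at most $j+2$ children;
\item[\textup{(P3)}] each $j$ has depth $d(j)\le2\alpha(j)+2$.
\end{enumerate}
Given $j\ge1$, a pointer machine can compute $p(j)$ in $O(j^2)$ time.
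\end{lemma}

\paragraph{Blocks.}
A \emph{$0$-block} is a leaf. For $j\ge1$, a \emph{$j$-block} is a node with
$2^{j-p(j)}$ children, all of them $p(j)$-blocks. Thus a $j$-block has $2^j$
leaves. We keep \emph{levels} $0,\dots,L$, each holding some \emph{top blocks},
subject to two invariants.
\begin{itemize}
\item Level $j$ holds one or two top blocks, and they are $j$-blocks.
\item The top blocks partition the leaves into intervals of the push order, with
newer intervals on lower or equal levels.
\end{itemize}

\paragraph{Hubs.}
Each level $j$ has one further node, its \emph{hub} $h_j$. The children of $h_j$
are the top blocks of level $j$ and the hubs $h_c$ with $1\le c\le L$ and
$p(c)=j$. By (P2), $\deg(h_j)\le j+4$. \emph{Our heap is the tournament with root
$h_0$.}

The levels are stored as a linked list of records. The record of level $j$ points
to $h_j$, to its top blocks in order of age, to the record of $p(j)$, and to a
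list of the records of its child levels. \op{MakeHeap} creates a header with an
empty list of levels.

\begin{lemma}\label{lem:shape}
If $x$ lies in a top block of level $j$, then $\Gamma(x)\ge2^j$, the depth of $x$
is $O(\alpha(j))$, and $w(x)=O(j+1)$.
\end{lemma}

\begin{proof}
Each level $i<j$ holds at least $2^i$ leaves newer than $x$, so
$\Gamma(x)\ge1+\sum_{i<j}2^i=2^j$.

Let $d=d(j)$, and let $0=j_0<j_1<\dots<j_d=j$ be the path to $j$ in the level
tree. The path from $x$ to the root of the tournament traces it forwards and then
backwards:
\[
x,\quad j_1\text{-block},\ \dots,\ j_d\text{-block},\quad
h_{j_d},\ \dots,\ h_{j_0}.
\]
So $x$ has depth $2d+1$, which is $O(\alpha(j))$ by (P3). The logarithms of the
degrees of these blocks telescope to $\sum_{i=1}^{d}(j_i-j_{i-1})=j$. Each of
these hubs has degree at most $j+4$. Since $d=O(\log(j+2))$, we get
\[
w(x)\le(2d+1)+j+(d+1)\log(j+4)=O(j+1).\qedhere
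\]
\end{proof}

\paragraph{Peek, Pop, and DecreaseKey.}
We apply Lemma~\ref{lem:tournament}. The shape does not change, so the invariants
are kept. By Lemma~\ref{lem:shape}, \op{Peek} takes $O(1)$ time, \op{Pop} takes
$O(1+\log\Gamma(x))$ time, and \op{DecreaseKey} takes $O(\alpha(j))$ time for an
element on level $j$, all in the worst case.

\paragraph{Push.}
Add the new leaf to level $0$. Then, for $j=1,2,\dots$, as long as level $j-1$
holds three top blocks, combine the two oldest into a $j$-block and add it to
level $j$. This restores both invariants. When a level $j$ receives its first
block, we create its record. If $j\ge1$, we also compute $p(j)$ and link the two
records, in $O(j^2)$ time.

To combine two $(j-1)$-blocks, descend from them one generation at a time. The
generations consist of $(j-1)$-blocks, then $p(j-1)$-blocks, then
$p(p(j-1))$-blocks, and so on; we follow along in the level records. By (P1),
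some generation consists of $p(j)$-blocks. There are $2^{j-p(j)}$ of them, and we
join them under a new root. The old nodes above this generation are discarded.
Each has at least two children, so there are fewer than $2^{j-p(j)}$ of them.
Combining therefore takes $O(2^{j-p(j)})$ time.

Finally, suppose that levels $0,\dots,\ell$ received a block. Discard their hubs
and build new ones by joining, in the order $h_\ell,\dots,h_0$. Building $h_j$
takes $O(j+1)$ time. A hub $h_c$ with $c>\ell$ remains valid, because its subtree
involves only levels $c$ and higher.

\begin{lemma}\label{lem:push}
The first $t$ pushes take $O(t)$ time in total, whatever other operations occur
between them.
\end{lemma}

\begin{proof}
Level $0$ costs $O(1)$ per push. A leaf enters level $j\ge1$ at most once, so
this level receives at most $t/2^j$ blocks. Each arrival costs
$O(2^{j-p(j)}+j^2)$, including the work on the hub and the record. The total is
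$O(t)$, because $\sum_j j^2/2^j$ converges and, by (P2),
\[
\sum_{j\ge1}\frac{2^{j-p(j)}}{2^j}
=\sum_{j\ge1}2^{-p(j)}
\le\sum_{v\ge0}(v+2)\,2^{-v}=6.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It remains to bound \op{DecreaseKey} in terms of $n$. Let $t$ be the number of
leaves, marked or not. We keep the leaves in a list in push order. We also store
$2n-t$ as a sign bit and a unary number. This integer changes by $+1$ in a
\op{Push} and by $-2$ in a \op{Pop}, so the bookkeeping takes worst-case $O(1)$
time per operation.

If $t>2n$ when a \op{DecreaseKey} begins, we first \emph{rebuild}: we scan the
list and push the $n$ remaining elements, oldest first, into an empty structure
that replaces the old one. Their order is preserved, so the inequality
$\Gamma(x)\ge2^j$ of Lemma~\ref{lem:shape} still holds for the true ages. After
this check, every level $j$ satisfies $j\le t\le2n$. The rest of the
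\op{DecreaseKey} thus takes $O(\alpha(2n))=O(\alpha(n))$ time.

Consider any sequence of operations in which the user calls \op{Push} $N$ times.
A rebuild drops $t-n$ popped elements for good. It repeats $n<t-n$ pushes and
scans $t<2(t-n)$ leaves. Hence all rebuilds together repeat at most $N$ pushes
and scan at most $2N$ leaves. Applying Lemma~\ref{lem:push} to each successive
structure shows that all pushes and rebuilds cost $O(N)$. So the total time spent
in \op{Push} and \op{DecreaseKey} is
\[
O\Bigl(N+\sum_i\alpha(n_i)\Bigr),
\]
where $n_i$ is the heap size at the $i$-th \op{DecreaseKey}. Nothing is charged
to \op{MakeHeap}, \op{Peek}, or \op{Pop}. These operations never rebuild, so
their worst-case bounds stand.
\end{proof}

\section{The level tree}\label{sec:levels}

We obtain the tree by running the recursion that defines $A_k$.

\begin{proof}[Proof of Lemma~\ref{lem:levels}]
Keep a counter, initially $0$, and consider the following procedure.
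\begin{quote}
$\op{Grow}(k)$: Let $v$ be the value of the counter. Create node $v$ and
increment the counter. If $k>0$, call $\op{Grow}(k-1)$ exactly $v+1$ times,
making the first node of each call a child of $v$.
\end{quote}
Run $\op{Grow}(0),\op{Grow}(1),\op{Grow}(2),\dots$ in turn. Let $r_k$ be the
first node of the top-level call $\op{Grow}(k)$, and for $k\ge1$ make $r_k$ a
child of $r_{k-1}$. For example, $r_0=0$ has the single child $r_1=1$, whose
children are $2$, $3$, and $r_2=4$. The children of $4$ are $5,12,26,54,110$, and
$r_3=222$.

Node $j$ is created after $p(j)$, and every node created between the two is a
descendant of $p(j)$. This gives (P1). A node $v$ gets at most $v+1$ children
from its own call, and one more if it is some $r_k$. This gives (P2).

For (P3), we claim that a call $\op{Grow}(k)$ that starts with the counter at
$v\ge1$ ends with the counter at $A_k(v)$ or higher. For $k=0$ it ends at $v+1$.
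For $k>0$, by induction, each of the $v+1$ recursive calls raises the counter
from its current value $y$ to at least $A_{k-1}(y)$. As $A_{k-1}$ is increasing,
the counter ends at $A_{k-1}^{(v+1)}(v)=A_k(v)$ or higher. This proves the claim.

Now let $j$ be created during the top-level call $\op{Grow}(k)$. It lies at most
$k$ edges below $r_k$, which has depth $k$, so $d(j)\le2k$. If $k\ge2$, the claim
gives $j\ge r_k\ge A_{k-1}(r_{k-1})\ge A_{k-1}(1)$, and hence
$k\le\alpha(j)+1$. This inequality is trivial for $k\le1$, and (P3) follows.

To compute $p(j)$, run the construction with a linked stack until node $j$ is
created. Each call creates a node at once, so only $j+1$ calls are started. Each
of them handles $O(1)$ unary numbers of size $O(j)$, for $O(j^2)$ time in total.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{An age-aware DecreaseKey in the worst case}

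An amortized bound of $O(\alpha(\Gamma(x)))$ for \op{DecreaseKey} is derived
in~\cite{HIRR} by refining the analysis of union-find. For our heap it needs no
further work. An element $x$ on level $j$ has $j\le\log\Gamma(x)$ by
Lemma~\ref{lem:shape}, so the walk from $x$ to the root takes
$O(\alpha(\Gamma(x)))$ time. The heap of Theorem~\ref{thm:main} therefore
performs \op{DecreaseKey} in amortized $O(\alpha(\min\{n,\Gamma(x)\}))$ time.
If we omit the rebuilding, this walk is the entire operation, and
Lemmas~\ref{lem:tournament}, \ref{lem:shape}, and~\ref{lem:push} give the
following.

\begin{theorem}
There is a pointer machine heap in which \op{Push} takes amortized $O(1)$ time
and the other operations have these worst-case running times:
\begin{itemize}
\item $O(1)$ for \op{MakeHeap} and \op{Peek},
\item $O(\alpha(\Gamma(x)))$ for a \op{DecreaseKey} on $x$,
\item $O(1+\log\Gamma(x))$ for a \op{Pop} that returns $x$.
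\end{itemize}
The worst-case operations build no potential.
\end{theorem}

We do not settle the question, raised in~\cite{HIRR}, of whether a pointer
machine can avoid the inverse-Ackermann term altogether.

\begin{thebibliography}{99}

\bibitem{AS} N.~Alon and B.~Schieber.
Optimal preprocessing for answering on-line product queries.
Technical report, Tel Aviv University, 1987. arXiv:2406.06321.

\bibitem{BS} J.~L. Bentley and J.~B. Saxe.
Decomposable searching problems I: Static-to-dynamic transformation.
\emph{Journal of Algorithms} 1(4):301--358, 1980.

\bibitem{BLT} G.~S. Brodal, G.~Lagogiannis, and R.~E. Tarjan.
Strict Fibonacci heaps.
\emph{ACM Transactions on Algorithms} 21(2), Article 15, 2025.

\bibitem{CLRS} T.~H. Cormen, C.~E. Leiserson, R.~L. Rivest, and C.~Stein.
\emph{Introduction to Algorithms}, 3rd edition. MIT Press, 2009.

\bibitem{Elm} A.~Elmasry.
A priority queue with the working-set property.
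\emph{International Journal of Foundations of Computer Science}
17(6):1455--1465, 2006.

\bibitem{FT} M.~L. Fredman and R.~E. Tarjan.
Fibonacci heaps and their uses in improved network optimization algorithms.
\emph{Journal of the ACM} 34(3):596--615, 1987.

\bibitem{Gab} H.~N. Gabow.
A scaling algorithm for weighted matching on general graphs.
In \emph{FOCS}, 1985.

\bibitem{HHRT} B.~Haeupler, R.~Hlad\'ik, V.~Rozho\v{n}, and R.~E. Tarjan.
Heaps and their working sets. arXiv:2607.24621, 2026.

\bibitem{HHRTT} B.~Haeupler, R.~Hlad\'ik, V.~Rozho\v{n}, R.~E. Tarjan, and
J.~T\v{e}tek.
Universal optimality of Dijkstra via beyond-worst-case heaps.
In \emph{FOCS}, 2024. arXiv:2311.11793.

\bibitem{HIRR} I.~van der Hoog, J.~Iacono, E.~Rotenberg, and D.~Rutschmann.
Near-optimal working-set heaps and Dijkstra on pointer machines.
In \emph{ESA}, LIPIcs 388, Article 45, 2026. arXiv:2604.24134.

\bibitem{HRR} I.~van der Hoog, E.~Rotenberg, and D.~Rutschmann.
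Simpler universally optimal Dijkstra.
In \emph{ESA}, LIPIcs 351, Article 71, 2025. arXiv:2504.17327.

\bibitem{Iac00} J.~Iacono.
Improved upper bounds for pairing heaps.
In \emph{SWAT}, pages 32--45, 2000.

\bibitem{Iac01} J.~Iacono.
Alternatives to splay trees with $O(\log n)$ worst-case access times.
In \emph{SODA}, pages 516--522, 2001.

\bibitem{Tar75} R.~E. Tarjan.
Efficiency of a good but not linear set union algorithm.
\emph{Journal of the ACM} 22(2):215--225, 1975.

\bibitem{Yao} A.~C. Yao.
Space-time tradeoff for answering range queries.
In \emph{STOC}, 1982.

\end{thebibliography}
\end{document}
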